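\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Hy{\mathbb{H}}
\newcommand\TA{\mathrm{TA}}
\newcommand\J{\mathbf{J}}

\begin{document}
\title[Closed timelike curves of least total acceleration]{Closed timelike curves of least total acceleration in the G\"odel universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total acceleration of closed timelike curves in the G\"odel universe. We prove Malament's conjecture for periodic curves: the total acceleration is at least $2\pi(9+6\sqrt3)^{1/2}$, with equality only for one circular orbit, up to congruence. If the curve may return with a different velocity, we show that every optimal curve consists of a circular arc joined by two impulses to two geodesic arcs, and belongs to an explicit one-parameter family. This raises the general lower bound from $\ln(2+\sqrt5)$ to $23$. The proofs reduce the extremals to one-dimensional phase portraits by means of the moment map.
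\end{abstract}
\subjclass[2020]{Primary 83C20, 49K15; Secondary 53D20, 53C50.}
\maketitle

\section{Introduction}

The G\"odel universe \cite{Godel} contains closed timelike curves but no closed timelike geodesics, so a traveller who wants to return to the event of departure has to accelerate. The cost of the trip is the \emph{total acceleration}
\[
\TA=\int|\nabla_uu|\,d\tau ,
\]
where $u$ is the unit velocity and $\tau$ is proper time. A rocket arrives with at most $e^{-\TA}$ times its initial mass. Chakrabarti, Geroch and Liang \cite{CGL} asked whether $\TA$ can be arbitrarily small. Malament \cite{Malament1,Malament2} proved that $\TA\ge\ln(2+\sqrt5)\approx1.44$, and conjectured that the sharp bound is the least value taken on circular orbits,
\[
2\pi j_0\approx27.67,\qquad j_0:=\sqrt{9+6\sqrt3}.
\]
The answer depends on whether the final velocity has to equal the initial one. If it does not, Manchak \cite{Manchak} showed that the conjecture fails, and Nat\'ario \cite{Natario} proposed an optimal curve with $\TA\approx24.9927$. For \emph{periodic} curves, Nat\'ario found evidence that the conjecture is true. As far as we know, both problems have remained open, and Malament's lower bound has not been improved.

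We prove the conjecture for periodic curves and determine the case of equality (Theorem~\ref{thm:periodic}). When the velocities are free, we prove that optimal curves exist once impulses are allowed, that they lie in an explicit one-parameter family, and that $\TA>23$ (Theorem~\ref{thm:free}). One scalar equation for the parameter remains. A numerical root reproduces Nat\'ario's value, but we do not prove that this root is the only one.

Our method comes from the work of Musso and Grant \cite{MG} on coisotropic variational problems, which builds on Griffiths' formalism \cite{Griffiths}. They lift an extremal to the momentum space, fix the value of the moment map so that only a one-dimensional phase portrait is left, and recover the curve by a quadrature in the Abelian isotropy group. Their theorem does not apply here, because the Lagrangian is not smooth and the extremals may contain impulses. Their scheme does apply: we carry it out on the part of the momentum space where thrust is allowed. The description of this part by a \emph{primer} is due to Lawden \cite{Lawden} and, in general relativity, to Henriques and Nat\'ario \cite{HN}. The guiding centre that we use is a standard device in the theory of charged particles.

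In Section~\ref{sec:control} we write timelike curves as trajectories of a control system over the hyperbolic plane. In Section~\ref{sec:var} we prove that minimizers exist and derive their equations. In Section~\ref{sec:moment} we show that the momentum of a minimizer is a rotation, about whose centre the curve winds, and that thrust is confined to at most two curves in the reduced space. In Section~\ref{sec:quad} we compute the elapsed time and the action by quadratures. For a periodic minimizer, the action turns out to be a multiple of $2\pi j$, where $j\ge j_0$ depends only on the momentum, plus non-negative terms. The two theorems are deduced in Section~\ref{sec:optimal}. An appendix states the form of the maximum principle that we need. The circular orbits serve as a running example.

\section{Timelike curves as trajectories of a control system}\label{sec:control}

\subsection{The control system}
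Let $\Hy\subset\R^{2,1}$ be the hyperboloid model of the oriented hyperbolic plane of curvature $-1$, and let $\alpha$ be a primitive of its area form. In polar coordinates $(\rho,\varphi)$ about any point we may take $\alpha=(\cosh\rho-1)\,d\varphi$. Up to a constant factor, which does not affect $\TA$, the G\"odel metric is
\[
-(dT+\sqrt2\,\alpha)^2+ds^2_{\Hy}+dw^2\qquad\text{on }\R\times\Hy\times\R .
\]
A change of primitive is absorbed by a change of $T$. In particular, the orientation-preserving isometries of $\Hy$ lift to isometries.

\begin{definition}
A \emph{timelike loop} is a smooth future-directed timelike arc whose endpoints coincide. It is \emph{periodic} if its unit velocities at the endpoints also coincide.
\end{definition}

Write the unit velocity as $U=\cosh\eta\,u+\sinh\eta\,\partial_w$, with $u$ a unit vector orthogonal to $\partial_w$. Then $|\nabla U|^2=\eta'^2+\cosh^2\eta\,|\nabla u|^2$. Thus forgetting $w$ preserves loops and periodicity, and it decreases $\TA$ on a loop unless $w$ is constant. From now on $w$ is constant.

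Let $x$ be the projection of the curve to $\Hy$ and let $v=dx/d\tau$. We set
\[
S=|v|=\sinh\beta,\qquad C=\cosh\beta,\qquad\Omega=\sqrt{2+S^2},
\]
and write $v^\perp$ for the rotation of $v$ through $+\pi/2$. Then $u$ is $C\partial_T$ plus the horizontal lift of $v$. The acceleration is $(dC/d\tau)\,\partial_T$ plus the horizontal lift of $\xi=Dv/d\tau-\sqrt2\,Cv^\perp$. Its length is $\|\xi\|$, where
\[
\|\xi\|^2=|\xi|^2-\langle\xi,v\rangle^2/C^2
\]
is the hyperbolic metric on the space of velocities at $x$.

\begin{definition}
A \emph{trajectory} is a Lipschitz curve $\gamma=(x,v,T):[0,L]\to X:=T\Hy\times\R$ such that
\begin{equation}\label{control}
x'=av,\qquad Dv=\sqrt2\,aCv^\perp+\xi,\qquad T'=a\bigl(C-\sqrt2\,\alpha(v)\bigr),
\end{equation}
for some controls $a\ge0$ and $\xi$. We put $b=\|\xi\|$, $\TA=\int b$ and $\Delta T=T(L)-T(0)$, and we choose the parameter so that $a+b=1$. An interval on which $a=0$ is an \emph{impulse}.
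\end{definition}

Here $a$ is the rate of proper time, so an impulse is an instantaneous change of velocity. If $x$ is closed, $\Delta T$ does not depend on the choice of $\alpha$.

Where $v\ne0$ we use the frame $e_1=v/S$, $e_2=e_1^\perp$, and the forms defined by
\[
dx=\omega^1e_1+\omega^2e_2,\qquad de_1=\omega^1x+\omega^3e_2,\qquad de_2=\omega^2x-\omega^3e_1,\qquad \varpi=dT+\sqrt2\,\alpha .
\]
Their structure equations are
\begin{equation}\label{structure}
d\omega^1=\omega^3\wedge\omega^2,\quad d\omega^2=\omega^1\wedge\omega^3,\quad d\omega^3=\omega^1\wedge\omega^2,\quad d\varpi=\sqrt2\,\omega^1\wedge\omega^2 .
\end{equation}
We use the same symbol for a form and for its value on $\gamma'$. Thus
\[
\omega^1=aS,\qquad\omega^2=0,\qquad\varpi=aC,\qquad b^2=\beta'^2+(\sqrt2\,aCS-S\omega^3)^2 .
\]

\subsection{Geodesics and circles}

\begin{definition}
The \emph{guiding centre} of $(x,v)$ is the point
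\[
z=\frac{\sqrt2\,Cx+v^\perp}{\Omega}=\cosh r\,x+\sinh r\,e_2\in\Hy,\qquad \cosh r=\frac{\sqrt2\,C}{\Omega},\quad\sinh r=\frac S\Omega .
\]
\end{definition}

Put $\hat e_2=\sinh r\,x+\cosh r\,e_2$. The forms of the frame $(z,e_1,\hat e_2)$ along a trajectory are
\begin{equation}\label{hat}
\hat\omega^1=\cosh r\,\omega^1-\sinh r\,\omega^3,\qquad\hat\omega^2=r'=\frac{\sqrt2\,\beta'}{\Omega^2},\qquad\hat\omega^3=\cosh r\,\omega^3-\sinh r\,\omega^1 .
\end{equation}
It follows that $|z'|\le b/\Omega$, and by continuity this also holds at $v=0$. Along a geodesic, $\beta$ and $z$ are constant and $x$ turns about $z$ with angular velocity $\Omega$. The enclosed area is $2\pi(\cosh r-1)$, so in one revolution $T$ increases by $2\pi f$, where
\[
f:=\sqrt2-C/\Omega>\sqrt2-1 .
\]

\begin{example}\label{ex:circle}
Let $x$ run once counterclockwise round a circle of radius $\rho$, with constant $\beta$, and put $s=\tanh^2(\rho/2)$. Then $\Delta T=0$ exactly when $\coth^2\beta=2s$, and in that case
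\[
\TA=2\pi\,\frac{3s-1}{(1-s)\sqrt{2s-1}},\qquad\tfrac12<s<1 .
\]
This function has a unique minimum, equal to $2\pi j_0$, at $s=1/\sqrt3$. We call the corresponding periodic loop \emph{Malament's circle}.
\end{example}

\section{The variational problems}\label{sec:var}

\subsection{Existence of minimizers}

\begin{definition}
Let $\mathcal L$ be the set of trajectories with $x$ closed and non-constant, $\Delta T\le0$ and $\TA\le30$. Let $\mathcal P\subset\mathcal L$ be the subset on which $v(0)=v(L)$.
\end{definition}

\begin{lemma}\label{lem:bounds}
There is a constant $c_0\ge1$ such that $\beta\le c_0$, $L\le c_0$ and $\Delta T\ge-c_0$ on $\mathcal L$. Moreover $\TA>0$ on $\mathcal L$, and the diameter of $x$ is bounded away from zero.
\end{lemma}

\begin{proof}
Let $\sinh r_*=1$. On the disc of radius $2r_*$ about the origin of polar coordinates, $|\alpha|=\tanh(\rho/2)\le1/\sqrt2$, so $T'\ge a(C-S)$. Hence $x$ is not contained in any disc of radius $2r_*$. Since $r<r_*$, the curve $z$ has length greater than $r_*$. From $|z'|\le b/\Omega$ we get $\TA>0$ and $\min\Omega\le30/r_*$. As $|\beta'|\le b$, the rapidity $\beta$ is bounded. After moving $x(0)$ to a fixed point, $(x,v)$ therefore stays in a fixed compact set.

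Let $V_0$ be the geodesic vector field on $X$, given by $a=1$, $\xi=0$ in \eqref{control}. The field $V_0/\Omega$ induces a circle action on $T\Hy$, and the mean of $V_0T/\Omega$ along an orbit is $f$. By averaging, there is a smooth function $F$ on $T\Hy$ with $V_0(T+F)=\Omega f>1/2$. Thus $(T+F)'\ge a/2-c_1b$ for a constant $c_1$, and so $0\ge\Delta T\ge\frac12\int a-c_2$ for a constant $c_2$. This bounds $\Delta T$ and $L=\int a+\TA$.
\end{proof}

We fix $\varepsilon=1/c_0$ and consider the functional
\[
I=\TA+\varepsilon\,\Delta T .
\]
The second term will ensure that the momentum conjugate to $T$ does not vanish. We speak of the \emph{periodic problem} when $I$ is minimized on $\mathcal P$, and of the \emph{free problem} when it is minimized on $\mathcal L$. A \emph{minimizer} is a solution of either problem.

\begin{proposition}
Both problems have minimizers. Every minimizer satisfies $I\le2\pi j_0$ and $\TA<29$.
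\end{proposition}

\begin{proof}
Both classes contain Malament's circle. By Lemma~\ref{lem:bounds}, a minimizing sequence can be translated and reparametrized on $[0,1]$ with uniformly bounded states and controls. A subsequence converges uniformly, and its controls converge weakly. The system is linear in the controls and $\TA$ is lower semicontinuous. The limit has non-constant $x$, so it is a minimizer. Finally, $\TA\le I+1<29$.
\end{proof}

\subsection{The momentum space}
For $\zeta\in T^*X$, let $H_0=\zeta(V_0)$. The \emph{primer} $P$ is the restriction of $\zeta$ to the space of velocities, and we put $H_1=\frac12\|P\|^2$. Where $v\neq0$ we write
\[
\zeta=h_1\omega^1+h_2\omega^2-m\,\omega^3+p\,d\beta-\lambda\varpi,\qquad M=m+\sqrt2\,\lambda,\qquad N=\sqrt2\,m+\lambda .
\]
Then $H_0=Sh_1-CN$ and $2H_1=p^2+m^2/S^2$. By \eqref{structure}, the flow of $a\vec H_0+b\vec H_1$ preserves $\lambda$ and satisfies
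\begin{equation}\label{hamilton}
\begin{gathered}
\omega^1=aS,\qquad\omega^3=\sqrt2\,aC-bm/S^2,\qquad\beta'=bp,\\
h_1'=h_2\omega^3,\qquad h_2'=M\omega^1-h_1\omega^3,\qquad m'=h_2\omega^1,\\
p'=-a(Ch_1-SN)+bm^2C/S^3 .
\end{gathered}
\end{equation}
Along $\vec H_1$ these equations give
\begin{equation}\label{H0}
H_0'=p(Ch_1-SN)-mh_2/S,\qquad H_0''=2H_1H_0 .
\end{equation}
The second identity extends to $v=0$ by continuity.

\begin{proposition}\label{prop:lift}
A minimizer $\gamma$ has a lift $\zeta$ with $\zeta'=a\vec H_0+b\vec H_1$ and the following properties:
\begin{itemize}
\item $\lambda\ge\varepsilon$ and $(\lambda-\varepsilon)\Delta T=0$, so that $I=\TA+\lambda\,\Delta T$;
\item $H_0\equiv0$, $\|P\|\le1$, $\zeta(\gamma')=b$, and $b=0$ almost everywhere on $\{\|P\|<1\}$;
\item $v$ never vanishes;
\item $\zeta$ is periodic in the periodic problem, and $P=0$ at both endpoints in the free problem.
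\end{itemize}
\end{proposition}

\begin{proof}
We apply the maximum principle of Appendix~\ref{app}, with multiplier $\nu\in\{0,1\}$. It gives $H_0\le0$, $aH_0=0$ and $\|P\|\le\nu$.

Suppose that $\nu=0$, so $P\equiv0$. Since the spaces of velocities foliate $X$, the control $\xi$ then contributes nothing to $m'$ and $p'$. The set where $a>0$ and $v\ne0$ has positive measure. Almost everywhere on it, \eqref{hamilton} gives $h_2=0$ and $Ch_1=S\lambda$, while $H_0=0$ gives $Sh_1=C\lambda$. Hence $\zeta=0$, which is impossible. So $\nu=1$, and $\xi$ is $b$ times the vector dual to $P$. It remains to prove that $H_0\equiv0$ and $v\ne0$.

In the periodic problem $H_0$ vanishes somewhere, since $a\not\equiv0$. In the free problem it vanishes near both endpoints, where $b=0$. So a component of $\{H_0<0\}$ would be an interval with $H_0=0$ at its ends. On it $a=0$ and $\|P\|=1$, so $H_0''=H_0<0$ by \eqref{H0}. A concave function vanishing at the ends is non-negative, a contradiction. Finally, at $v=0$ we would have $H_0=-\lambda\neq0$.
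\end{proof}

From now on $\gamma$ is a minimizer with such a lift. In the periodic problem its parameter runs over a circle. We put $q=Sp$ and $\mu=Sh_2$. Since $h_1=CN/S$, equations \eqref{hamilton} become
\begin{equation}\label{reduced}
m'=a\mu,\quad C'=bq,\quad q'=bC-aN,\quad\mu'=bC\,\frac{q\mu+mN}{S^2}-a(\Omega^2m+\sqrt2\,\lambda).
\end{equation}
The inequality $\|P\|\le1$ reads $m^2+q^2\le S^2$.

\begin{definition}
The \emph{thrust set} $Z$ is the closed set of times at which $m^2+q^2=S^2$. The components of its complement are called \emph{coasts}.
\end{definition}

Coasts are geodesic arcs, and $Z\ne\emptyset$ because $\TA>0$.

\section{The moment map and the phase portraits}\label{sec:moment}

\subsection{The moment map}
By \eqref{hamilton}, the vector
\[
\J=Mx-h_2e_1+h_1e_2\in\R^{2,1}
\]
is constant. The pair $(\J,\lambda)$ is the moment map of the symmetry group. Its Casimir functions are $\lambda$ and
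\begin{equation}\label{casimir}
\Gamma:=M^2-h_1^2-h_2^2=\lambda^2-K,\qquad\text{where}\quad K=m^2+\frac{N^2+\mu^2}{S^2}.
\end{equation}
In the frame at the guiding centre,
\begin{equation}\label{Jz}
\J=\frac{\lambda C}{\Omega}\,z-h_2e_1+\hat h_1\hat e_2,\qquad\hat h_1=\cosh r\,h_1-\sinh r\,M=\frac{\Omega^2m+\sqrt2\,\lambda}{S\Omega}.
\end{equation}

\begin{proposition}\label{prop:winding}
We have $0<\Gamma<\lambda^2/2$ and $\J=\sqrt\Gamma\,O$ for a point $O\in\Hy$. The geodesic segment from $x$ to $z$ never contains $O$, and $x$ has winding number $k\ge1$ about $O$.
\end{proposition}

\begin{proof}
By \eqref{Jz}, $\J\neq0$. The function $\mathsf M=-\langle\J,\cdot\,\rangle$ on $\Hy$ equals $M$ along $x$. Its rotated gradient $\mathsf K$ is a Killing field, equal to $h_1e_1+h_2e_2$ along $x$. Where $\mathsf K\ne0$, the form $\vartheta=\langle\mathsf K,\cdot\,\rangle/|\mathsf K|^2$ is closed and $d(\mathsf M\vartheta)$ is the area form. We have
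\[
\vartheta(x')=\frac{aCN}{h_1^2+h_2^2},\qquad\sqrt2\,M-\lambda=N,\qquad1-\frac{N^2}{h_1^2+h_2^2}\ge\frac1{C^2}.
\]

If $\Gamma\le0$, then $\mathsf K$ has no zeros and we may take $\alpha=(\mathsf M-\lambda/\sqrt2)\,\vartheta$. This gives $T'\ge a/C$, contrary to $\Delta T\le0$.

So $\Gamma>0$, and $\J$ is future-directed by \eqref{Jz}. In polar coordinates about $O$ we have $\mathsf M=\sqrt\Gamma\cosh\rho$ and $\vartheta=d\varphi/\sqrt\Gamma$. With $\alpha=(\cosh\rho-1)d\varphi$ we obtain, away from $O$,
\[
T'=aC\Bigl(1-\frac{N^2}{h_1^2+h_2^2}\Bigr)+\Bigl(\sqrt2-\frac{\lambda}{\sqrt\Gamma}\Bigr)\varphi' ,
\]
while $T'=aC$ at $O$. If $\lambda\le\sqrt{2\Gamma}$, then $N\ge0$ and $\varphi'\ge0$, so again $T'\ge a/C$. Hence $\lambda>\sqrt{2\Gamma}$. By \eqref{Jz},
\[
\cosh\operatorname{dist}(O,z)=\frac{\lambda C}{\Omega\sqrt\Gamma}>\cosh r ,
\]
so the segment from $x$ to $z$ misses $O$. The formula for $T'$ and the inequality $\Delta T\le0$ now force $k\ge1$.
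\end{proof}

The isotropy group of the momentum is thus Abelian. It is generated by the rotations about $O$ and the translations in $T$. From now on polar coordinates and $\alpha$ are centred at $O$.

\subsection{The phase portraits}

\begin{proposition}\label{prop:portrait}
On $Z$ we have $m\ne0$ and, with $t=\lambda/m$ and $g=\sqrt2+t$,
\begin{equation}\label{portrait}
N=gm,\qquad\mu=gq,\qquad K=m^2+g^2,\qquad m^2\ge tg,\qquad g>0 .
\end{equation}
The function $m$ takes at most one positive and one negative value on $Z$. Almost everywhere on $Z$, either $a=0$, or $q=0$ and $m^2=tg$.
\end{proposition}

\begin{proof}
Put $E=S^2-m^2-q^2\ge0$ and $D=qN-m\mu$. Then $E'=2aD$ by \eqref{reduced}. Also $0=H_0'=bD/S^2$ by \eqref{H0}. Since $a+b=1$, it follows that $E$ is $C^1$ with $E'=2D$. In the free problem $Z$ contains no endpoint, so in both problems $D=0$ on $Z$. Thus $(N,\mu)=g\cdot(m,q)$ for some number $g$. As $\lambda=(g-\sqrt2)m$ is positive, $m\ne0$ and $g=\sqrt2+t$. Now \eqref{casimir} gives $K=m^2+g^2$. This is a quartic equation for $m$, so $m$ takes finitely many values on $Z$.

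The terms containing $b$ cancel in $D'$, and we find
\[
D'=a\Lambda,\qquad\Lambda=\sqrt2\,(q\mu+mN)+S^2m^2-N^2-\mu^2 .
\]
On $Z$ we have $\Lambda=S^2(m^2-tg)$. Suppose that $m^2<tg$ at some time in $Z$. Near that time $D$ is non-increasing, so $E\le0$. Hence $E=D=0$ and $a=0$ nearby. The set of such times is therefore open. It is also closed, because $m$ takes finitely many values on $Z$. Then $a\equiv0$, which is excluded. So $m^2\ge tg$.

From $\lambda=tm$ and $t^2-2=g(t-\sqrt2)$ we get, when $t^2\ge2$,
\begin{equation}\label{half}
\Gamma-\frac{\lambda^2}2=m^2\,\frac{t^2-2}2-g^2\ \ge\ g^2\Bigl(\frac{t(t-\sqrt2)}2-1\Bigr).
\end{equation}
If $g\le0$, then $t\le-\sqrt2$ and the right-hand side is non-negative, contrary to Proposition~\ref{prop:winding}. So $g>0$.

For fixed $\lambda$, the derivative of $m^2+g^2$ with respect to $m$ is $2(m^2-tg)/m$. The conditions $m^2\ge tg$ and $g>0$ define one half-line in $m>0$ and one in $m<0$, and $m^2+g^2$ is strictly monotone on each. This proves the second assertion. Finally, $m'=a\mu$ and $D'=a\Lambda$ vanish almost everywhere on $Z$, which gives the last one.
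\end{proof}

So, for a given momentum, thrust is confined to at most two curves in the reduced space, each parametrized by $q$. These are our \emph{phase portraits}. A time in $Z$ is called \emph{positive} or \emph{negative} according to the sign of $m$. We put
\[
j:=\sqrt2\,\lambda-\sqrt\Gamma>\lambda/\sqrt2 .
\]

\begin{proposition}\label{prop:j}
If $Z$ contains a positive time, then $t>1$ at that time, $|m|\ge2$ on all of $Z$, and $j\ge j_0$.
\end{proposition}

\begin{proof}
At a positive time, $0<\Gamma=m^2(t^2-1)-g^2$, so $t>1$ and $g>2$. If $t\ge\sqrt2$, then $m^2\ge tg\ge4$. Otherwise $m^2>g^2>4$. Thus $K>8$. At a negative time $0<g<\sqrt2$, so $m^2>K-2>4$.

At a positive time, the Cauchy--Schwarz inequality gives
\[
\sqrt2\,\lambda=\Bigl(1+\frac{t^2+1}{t^2-1}\Bigr)^{1/2}(\Gamma+g^2)^{1/2}\ge\sqrt\Gamma+(\sqrt2+t)\Bigl(\frac{t^2+1}{t^2-1}\Bigr)^{1/2}.
\]
For $t>1$, the derivative of the last term has the sign of $t^4-(\sqrt2\,t+1)^2$. Its minimum is therefore attained at $t_0=(\sqrt2+\sqrt6)/2$. There $g^2=6+3\sqrt3$ and $(t_0^2+1)/(t_0^2-1)=\sqrt3$, so the minimum is $j_0$.
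\end{proof}

\begin{example}
Malament's circle is the stationary solution of \eqref{reduced} with $q=\mu=0$, $t=t_0$ and $S^2=m^2=\Gamma=3+2\sqrt3$. It has $j=j_0$.
\end{example}

\section{Integration by quadratures}\label{sec:quad}

\subsection{The coasts}
Define angles $\kappa$ and $\chi$ by requiring that the direction of $O$ be $\sin\kappa\,e_1+\cos\kappa\,e_2$ at $x$, and $\sin\chi\,e_1+\cos\chi\,\hat e_2$ at $z$. Thus $(\cos\kappa,\sin\kappa)$ and $(\cos\chi,\sin\chi)$ are positive multiples of $(h_1,-h_2)$ and $(\hat h_1,-h_2)$, respectively. Let $\varphi$ and $\hat\varphi$ be the polar angles of $x$ and $z$, and put $\delta=\varphi-\hat\varphi$. Since $O$ is not on the segment from $x$ to $z$, all these angles can be chosen continuous, with $|\kappa-\chi|<\pi$ and $|\delta|<\pi$.

Let $Q=\Omega^2q-\sqrt2\,\mu$. On a coast, \eqref{hat} and \eqref{reduced} give $\chi'=\Omega$ and $Q'=-\lambda S^2$. Hence
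\begin{equation}\label{invariant}
\Omega Q/S^2+\lambda\chi\quad\text{is constant on each coast.}
\end{equation}

On $Z$ we have $\Omega^2m+\sqrt2\,\lambda=m(S^2+\sqrt2\,g)$, so $\cos\chi$ has the sign of $m$. At an endpoint in the free problem, $m=q=0$ and $\cos\chi>0$. At all these times, let $\bar\chi\in(-\pi/2,\pi/2)$ be congruent to $\chi$ modulo $\pi$, and put
\[
\Psi=\Omega Q/S^2+\lambda\bar\chi .
\]
On $Z$,
\begin{equation}\label{psi}
Q=q\,(S^2-\sqrt2\,t),\qquad\tan\bar\chi=-\frac{gq\Omega}{m(S^2+\sqrt2\,g)},\qquad S^2=m^2+q^2 .
\end{equation}
So $\Psi$ is an odd function of $q$ on each phase portrait. The next lemma is the source of the sharp inequality.

\begin{lemma}\label{lem:sign}
On $Z$ we have $q\Psi>0$ whenever $q\neq0$.
\end{lemma}

\begin{proof}
At a negative time, both $Q$ and $\bar\chi$ have the sign of $q$. At a positive time we use the identity
\[
(S^2-\sqrt2\,t)(S^2+\sqrt2\,g)-tgS^2=\Omega^2(S^2-tg),
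\]
whose right-hand side is non-negative by \eqref{portrait}. For $q\neq0$ it gives
\[
\lambda|\bar\chi|<\frac{tg\,|q|\,\Omega}{S^2+\sqrt2\,g}\le\frac{|q|\,\Omega\,(S^2-\sqrt2\,t)}{S^2}.\qedhere
\]
\end{proof}

We use the subscripts $1$ and $2$ for the beginning and the end of a coast. The increase of $\chi$ along the coast is
\[
\Theta=\pi n+\bar\chi_2-\bar\chi_1>0,
\]
where $n$ is an integer, necessarily non-negative. It is even exactly when $\cos\chi$ has the same sign at both ends. By \eqref{invariant},
\begin{equation}\label{jump}
\Psi_1-\Psi_2=\pi\lambda n .
\end{equation}
A coast is \emph{interior} if both its ends belong to $Z$.

\begin{lemma}\label{lem:coast}
Every coast has $\Theta<2\pi$ and $n\le2$. Every interior coast has $n\ge1$. If its ends are both positive or both negative, then $n=2$, $q_1=-q_2>0$ and $\Psi_1=\pi\lambda$. There are finitely many coasts.
\end{lemma}

\begin{proof}
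If $\Theta\ge2\pi$, we can delete one revolution. This preserves $\TA$ and lowers $\Delta T$ by $2\pi f$, contrary to minimality. So $\Theta<2\pi$, and hence $n\le2$.

If the ends of an interior coast have opposite signs, then $n$ is odd. If they have the same sign, then $n$ is even, $m_1=m_2$, and $q_2=\pm q_1$ because $S$ is constant. Were $n=0$, equation \eqref{jump} and Lemma~\ref{lem:sign} would give $q_1=q_2$ and so $\Theta=0$. Thus $n=2$, and the remaining claims about this coast follow from \eqref{jump}.

On an interior coast either $\Theta>\pi$, or $m$ passes from one of its two values on $Z$ to the other. The lengths of these coasts are therefore bounded below.
\end{proof}

Consequently $Z$ has finitely many components, which we call \emph{burns}. A burn may be a single point. On each burn $m$ and $\chi-\bar\chi$ are constant.

\subsection{The time and the action}
At an endpoint in the free problem, put $\bar\kappa=\kappa-(\chi-\bar\chi)$. If $\bar\chi\ge0$, the triangle $Oxz$ has angles $\delta$, $\bar\kappa$ and $\pi-\bar\chi$. If $\bar\chi\le0$, all three quantities change sign. Hence
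\begin{equation}\label{triangle}
\bar\kappa\text{ and }\delta\text{ have the sign of }\bar\chi,\qquad|\bar\kappa|+|\delta|\le|\bar\chi|<\pi/2 .
\end{equation}
At such an endpoint we define
\[
B=\sqrt2\,\lambda\bar\kappa+\sqrt\Gamma\,\delta-\frac{\lambda C}{\Omega}\,\bar\chi .
\]
Square brackets denote the final value minus the initial value in the free problem, and zero in the periodic problem.

\begin{proposition}\label{prop:quad}
With sums taken over all coasts,
\begin{align}
\Delta T&=2\sqrt2\,\pi k+\sqrt2\,\pi\sum n+\sqrt2\,[\bar\kappa]-\int aC+\sqrt2\int\frac{bm}{S^2},\label{time}\\
I&=2\pi kj+\pi\lambda\sum nf+\int_Z\frac{bq\Psi}{\Omega^3}+[B].\label{action}
\end{align}
\end{proposition}

\begin{proof}
Comparison with the polar frame gives $\omega^3=\kappa'+\cosh\rho\,\varphi'=(\kappa+\varphi)'+\alpha(x')$. By \eqref{control} and \eqref{hamilton},
\[
T'=\sqrt2\,(\kappa+\varphi)'-aC+\sqrt2\,bm/S^2 .
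\]
The total change of $\varphi$ is $2\pi k$, and that of $\kappa$ is $\pi\sum n+[\bar\kappa]$. This proves \eqref{time}.

The identity $\zeta(\gamma')=b$ can be written as
\[
b+\lambda T'=h_1\omega^1-M\omega^3+p\beta'+\sqrt2\,\lambda(\kappa+\varphi)' .
\]
We transfer the first two terms to the guiding centre. Put $\hat M=\lambda C/\Omega=\sqrt\Gamma\cosh\hat\rho$, where $\hat\rho=\operatorname{dist}(O,z)$. By \eqref{hat} and \eqref{Jz},
\[
h_1\omega^1-M\omega^3=\hat h_1\hat\omega^1-\hat M\hat\omega^3 .
\]
Also $\hat h_1\hat\omega^1+h_2r'=\langle\mathsf K,z'\rangle=\sqrt\Gamma\sinh^2\hat\rho\,\hat\varphi'$ and $\hat\omega^3=\chi'+\cosh\hat\rho\,\hat\varphi'$. Therefore
\[
h_1\omega^1-M\omega^3=-\sqrt\Gamma\,\hat\varphi'-\hat M\chi'-h_2r' .
\]
Next, $p\beta'-h_2r'=bqQ/(S^2\Omega^2)$. Hence
\[
b+\lambda T'=j\varphi'+\frac{bqQ}{S^2\Omega^2}+\lambda f\chi'+\bigl(\sqrt2\,\lambda(\kappa-\chi)+\sqrt\Gamma\,\delta\bigr)' .
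\]
On a coast the two middle terms integrate to $\lambda f(\pi n+\bar\chi_2-\bar\chi_1)$. On a burn their sum is $\lambda(f\bar\chi)'+bq\Psi/\Omega^3$, because $f'=-bq/\Omega^3$. The values of $\lambda f\bar\chi$ at the junctions cancel, and the remaining boundary terms add up to $[B]$.
\end{proof}

\begin{proposition}\label{prop:positive}
The thrust set contains a positive time.
\end{proposition}

\begin{proof}
Suppose not. Then $-\sqrt2<t<0$ on $Z$, so $m^2>tg$ and $a=0$ almost everywhere on $Z$. On a burn $q'=C$, and so $b|m|/S^2$ is at most the derivative of $\arctan(q/|m|)$. We use this to distribute the last term of \eqref{time} among the ends of the coasts. Note also that $\int aC<\Theta$ on each coast.

Consider an interior coast and write $q=q_1>0$. Here $\bar\chi_1>0$ by \eqref{psi}, and $\Psi_1=\pi\lambda$. Thus $q\Omega(S^2+\sqrt2\,|t|)/S^2<\pi\lambda$. Since $\lambda=|t||m|$ and $|t|<\sqrt2$,
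\[
\frac q{|m|}<\frac{\sqrt2\,\pi S^2}{\Omega^3}\le\frac{2\pi}{3\sqrt3}<1.21,\qquad\arctan\frac q{|m|}<0.9 .
\]
The contribution of this coast to \eqref{time} exceeds $2\sqrt2\,\pi-2\pi-1.8\sqrt2$, which is positive. In the periodic problem it follows that $\Delta T>0$, a contradiction.

In the free problem there are also two end coasts, each with $n=1$. For the final one, $\Theta<3\pi/2+\bar\chi_2$, and $\sqrt2\,\bar\kappa-\bar\chi_2>-\pi/2$ by \eqref{triangle}. Its contribution exceeds
\[
\sqrt2\,(\pi+\bar\kappa)-\Theta-\sqrt2\,\frac\pi2>\frac\pi{\sqrt2}-2\pi .
\]
The same bound holds for the initial coast. As $k\ge1$, we get $\Delta T>(3\sqrt2-4)\pi>0$, again a contradiction.
\end{proof}

\section{Optimal closed timelike curves}\label{sec:optimal}

\subsection{Periodic loops}

\begin{thm}\label{thm:periodic}
Every periodic timelike loop in the G\"odel universe satisfies
\[
\TA\ge2\pi\sqrt{9+6\sqrt3},
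\]
with equality only if it is congruent to Malament's circle. The inequality also holds for every trajectory in $\mathcal P$.
\end{thm}

\begin{proof}
Take a minimizer of the periodic problem. By Propositions~\ref{prop:positive} and~\ref{prop:j}, $j\ge j_0$. By Proposition~\ref{prop:winding}, $k\ge1$. The sum and the integral in \eqref{action} are non-negative, the latter by Lemma~\ref{lem:sign}. Hence $\min_{\mathcal P}I=2\pi j_0$. A periodic loop with $\TA\le30$ projects to an element of $\mathcal P$, and $\TA\ge I$ on $\mathcal P$. This proves the inequality.

If equality holds, then $w$ is constant and the loop is a minimizer. In \eqref{action} we must have $k=1$, no coasts, and $bq=0$ almost everywhere. By Proposition~\ref{prop:portrait}, $q\equiv0$. So $S=m$ and $\sqrt\Gamma\cosh\rho=M$ are constant, and Example~\ref{ex:circle} finishes the proof.
\end{proof}

\subsection{Loops with free velocities}
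For $t>1$ we put
\[
g=\sqrt2+t,\qquad m=\sqrt{tg},\qquad\lambda=tm,\qquad K=m^2+g^2,\qquad\Gamma=\lambda^2-K .
\]
We call $t$ \emph{admissible} if $0<\Gamma<\lambda^2/2$. Then $m\ge2$, as in Proposition~\ref{prop:j}. For $S>m$ let $q=\sqrt{S^2-m^2}$, $\mu_0=\sqrt{KS^2-\lambda^2}$, and
\[
\Theta=\Theta_a+\Theta_b,\qquad\Theta_a=\arctan\frac{gq\Omega}{m(S^2+\sqrt2\,g)},\qquad\Theta_b=\arctan\frac{\Omega\mu_0}{\sqrt2\,\lambda}.
\]

\begin{lemma}\label{lem:unique}
For admissible $t$, there is exactly one $S>m$ such that
\begin{equation}\label{endcoast}
\frac{\sqrt2\,g}{\Omega^2}+\frac{\sqrt2\,\mu_0}{q\,\Omega^2}+\frac{\lambda S^2}{\Omega^3}\,\frac{\Theta}{q}=1 .
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side tends to $\infty$ as $S\to m$ and to $0$ as $S\to\infty$. We show that it decreases. We have $Km^2-\lambda^2>m^4$, so $\mu_0/q$ decreases. The factor $S^2/\Omega^3$ decreases for $S\ge2$. Since $\sqrt2\,g<m^2+4$, the ratio $\Omega/(S^2+\sqrt2\,g)$ decreases, and hence so does $\Theta_a/q$.

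Finally, $\mu_0>m^2>\lambda$ and $\Omega^2\ge6$ give $\Theta_b>\pi/3$. Using $\mu_0^2>Kq^2$ and $\Omega>q$, we get
\[
\frac{d\ln\Theta_b}{d(S^2)}=\frac{\sin2\Theta_b}{2\Theta_b}\Bigl(\frac1{2\Omega^2}+\frac K{2\mu_0^2}\Bigr)<\frac1{2q^2}=\frac{d\ln q}{d(S^2)} .
\]
So $\Theta_b/q$ decreases as well.
\end{proof}

\begin{definition}
Let $t$ be admissible and let $S$ solve \eqref{endcoast}. The trajectory $\gamma_t$ has five pieces.
\begin{itemize}
\item The middle piece runs counterclockwise, with $|v|=m$, along the circle of radius $\rho$ given by $\cosh\rho=(m+\sqrt2\,\lambda)/\sqrt\Gamma$.
\item It is preceded and followed by an impulse. Each impulse is a boost of rapidity $\operatorname{arsinh}(q/\sqrt{1+m^2})$ along the outward normal of the circle.
\item The first and last pieces are geodesic arcs with $|v|=S$ and proper duration $\Theta/\Omega$.
\end{itemize}
The length of the middle piece is chosen so that $x$ closes after one turn about the centre of the circle.
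\end{definition}

\begin{thm}\label{thm:free}
Let $\mathcal A$ be the infimum of $\TA$ over all timelike loops in the G\"odel universe. Then $\mathcal A$ is the minimum of $\TA$ over the trajectories in $\mathcal L$ with $\Delta T=0$. Every trajectory that attains it is congruent to some $\gamma_t$. In particular,
\[
\mathcal A=\min\{\TA(\gamma_t):\ t\text{ admissible},\ \Delta T(\gamma_t)=0\},\qquad23<\mathcal A<2\pi j_0 .
\]
\end{thm}

\begin{proof}
Let $\gamma$ be a minimizer of the free problem. By Propositions~\ref{prop:positive} and~\ref{prop:j}, $j\ge j_0$, $\lambda>2$, and $S\ge2$ on every coast. Since $\lambda>\varepsilon$, we have $\Delta T=0$. So the minimizers of $I$ on $\mathcal L$ are exactly the minimizers of $\TA$ on $\{\Delta T=0\}$.

\smallskip\noindent\textbf{The boundary terms}: We claim that $|B|<1.2\lambda$. By symmetry we may assume $\bar\chi\ge0$. By \eqref{triangle}, and since $C/\Omega\ge1/\sqrt2$, we have $B\le\lambda\bar\chi/\sqrt2<1.2\lambda$. At an endpoint $M=\sqrt2\,\lambda$ and $C^2/\Omega^2\ge5/6$, so the sine rule in the triangle $Oxz$ gives
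\[
\sin\bar\kappa=\Bigl(\frac{\lambda^2C^2/\Omega^2-\Gamma}{2\lambda^2-\Gamma}\Bigr)^{1/2}\sin\bar\chi\ge\frac{\sin\bar\chi}{\sqrt6}.
\]
Hence $B\ge\lambda(\sin\bar\chi/\sqrt3-\bar\chi)\ge\lambda(1/\sqrt3-\pi/2)>-\lambda$, which proves the claim.

The integer $\sum n$ is even, because $\cos\chi>0$ at both endpoints. If it is positive, then $\pi\lambda\sum nf>2\pi(\sqrt2-1)\lambda>2.4\lambda$. If $k\ge2$, then $2\pi(k-1)j>\sqrt2\,\pi\lambda>2.4\lambda$. In either case \eqref{action} gives $I>2\pi j_0$, which is impossible. So $k=1$ and every coast has $n=0$. By Lemma~\ref{lem:coast} there is a single burn, and it is positive.

\smallskip\noindent\textbf{The burn}: At the final endpoint, $Q=-\sqrt2\,\mu=2\lambda\tan\bar\chi/\Omega$, so $\Psi$ has the sign of $\bar\chi$ there. On the final coast $\Psi_1=\Psi_2$. If $q_1\le0$, then $\bar\chi_1\ge0$ and $\bar\chi_2\le0$, contrary to $\Theta>0$. So the burn ends with $q>0$, and $\bar\chi>0$ at the final endpoint. Likewise the burn begins with $q<0$, and $\bar\chi<0$ at the initial endpoint.

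In the burn, $a=0$ and $q'=C$ wherever $q\ne0$. So the burn consists of an impulse, an interval on which $q=0$, and a second impulse. If $a$ vanished on the whole burn, \eqref{time} would give $\Delta T>2\sqrt2\,\pi-2\pi>0$, since $[\bar\kappa]>0$, $m>0$ and each coast has $\Theta<\pi$. So $m^2=tg$ by Proposition~\ref{prop:portrait}, and $t$ is admissible.

On the middle interval $S=m$ and $\cosh\rho=M/\sqrt\Gamma$ are constant, and the primer is dual to the outward normal. Each impulse follows a geodesic of the space of velocities. Along it $C=\sqrt{1+m^2}\cosh\ell$ and $q=\sqrt{1+m^2}\sinh\ell$, where $\ell$ is the signed length from the point $q=0$.

\smallskip\noindent\textbf{The end coasts}: At the final endpoint $\mu=-\mu_0$ by \eqref{casimir}. So the final coast has $\bar\chi_1=-\Theta_a$ and $\bar\chi_2=\Theta_b$. The equality $\Psi_1=\Psi_2$ becomes
\[
q(S^2-\sqrt2\,t)-\sqrt2\,\mu_0=\lambda S^2\Theta/\Omega ,
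\]
which is \eqref{endcoast}. The initial coast gives the same equation, and by Lemma~\ref{lem:unique} the same $S$. Thus $\gamma$ is congruent to $\gamma_t$. In particular, Malament's circle is not a minimizer, so $\TA(\gamma)<2\pi j_0$.

\smallskip\noindent\textbf{Smooth loops}: Clearly $\mathcal A\ge\TA(\gamma)$. Conversely, approximate the controls of $\gamma$ in $L^1$ by smooth controls with $a>0$, leaving them unchanged on most of the final coast. This gives smooth timelike arcs whose total accelerations tend to $\TA(\gamma)$ and whose final events tend to the initial one. A $C^2$-small deformation of the final geodesic arc closes them up. Hence $\mathcal A=\TA(\gamma)$.

\smallskip\noindent\textbf{The lower bound}: The initial and final velocities of $\gamma$ have length $S$ and make an angle $2|\bar\kappa|$. We have
\[
S\sin|\bar\kappa|=\frac{\mu_0}{\sqrt{\lambda^2+K}}<\frac S{\sqrt2},
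\]
because $K<\lambda^2$. So an impulse of cost less than $2\operatorname{arsinh}(S/\sqrt2)$ turns $\gamma$ into a periodic trajectory. Equality holds in \eqref{half}, whence $t<2.3$. It follows that $g<3.72$, $m^2<8.6$, $\lambda<6.8$ and $K<22.4$. Multiplying \eqref{endcoast} by $q\Omega$, we get
\[
q^2<q\Omega<\sqrt2\,g+\sqrt{2K}+\pi\lambda<33.4 .
\]
So $S^2<42$, and the extra impulse costs less than $4.5$. Theorem~\ref{thm:periodic} now gives $\mathcal A>2\pi j_0-4.5>23$.
\end{proof}

\begin{remark}
Numerically, $\Delta T(\gamma_t)$ vanishes at $t\approx1.932$, where $S\approx4.71$ and $\TA\approx24.993$. This agrees with the value found by Nat\'ario \cite{Natario}. We have not certified these digits or proved that the root is unique. Nothing above depends on this remark.
\end{remark}

\appendix
\section{The maximum principle}\label{app}

We use the following case of Pontryagin's principle with endpoint constraints \cite[Chapter~22]{Clarke}. Let $Y_1,Y_2$ be a global orthonormal frame for the spaces of velocities. Then \eqref{control} reads $\gamma'=aV_0+\xi^1Y_1+\xi^2Y_2$. Let the controls range over $a\ge0$, $a+\|\xi\|\le2$.

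Suppose that $\gamma$ minimizes $I$ subject to $\Delta T\le0$ and to the condition that $x$, or $(x,v)$, takes equal values at the endpoints. It suffices that it does so among trajectories for which the state and the accumulated cost are uniformly close to those of $\gamma$. Then there are $\nu\in\{0,1\}$ and an absolutely continuous lift $\zeta$ of $\gamma$ to $T^*X$ with the following properties.
\begin{itemize}
\item The lift follows the Hamiltonian field of $aH_0+\sum\xi^i\zeta(Y_i)$, and $(\nu,\zeta)$ never vanishes.
\item For almost every time, the controls maximize $aH_0+\sum\xi^i\zeta(Y_i)-\nu\|\xi\|$.
\item The constant $\lambda=-\zeta(\partial_T)$ satisfies $\lambda\ge\nu\varepsilon$ and $(\lambda-\nu\varepsilon)\Delta T=0$.
\item If $(x,v)$ is required to close, then $\zeta(0)$ and $\zeta(L)$ agree up to translation in $T$. If only $x$ is required to close, then $\zeta(Y_i)=0$ at both endpoints.
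\end{itemize}

The remaining conditions defining $\mathcal L$, that $x$ be non-constant and $\TA\le30$, hold on such a neighbourhood of a minimizer. The maximized function is positively homogeneous in the controls, and a minimizer has $a+\|\xi\|=1$. The maximum is therefore zero. This gives $H_0\le0$, $aH_0=0$, $\|P\|\le\nu$ and $\sum\xi^i\zeta(Y_i)=\nu b$, as used in Proposition~\ref{prop:lift}.

\end{document}
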